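# Area obstructions for all oriented Lagrangian cobordisms between link diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that a "big" disk at an end of a relatively exact Lagrangian cobordism in ℝ⁴ forces a "little" disk of no larger area. We remove the exactness hypothesis and the bound on the area of the big disk, extend the theorem to non-aligned disks, and refine its one inequality into a system of inequalities. These results come from an identity between polygon counts at the two ends, proved without holomorphic curves. As an application, we determine the cobordism relation between standard trefoil diagrams of the same handedness, up to turning a diagram over.

## 1. Introduction

Give $\mathbb R^4$ coordinates $(x,y,h,t)$ and the symplectic form $d\lambda$, where $\lambda=x\,dy+h\,dt$. A *cobordism* is a compact, oriented, embedded Lagrangian surface $L\subset\{0\le t\le1\}$, without closed components, that meets $t=0$ and $t=1$ transversely in its boundary links $K_-$ and $K_+$. Their projections $D_\pm$ to the $(x,y)$-plane are assumed generic. The links may be empty and need not be Legendrian.

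A *polygon* of an oriented diagram $D$ is an orientation-preserving immersion of a disk, up to reparametrization, whose sides run along $D$ and whose corners, if any, each cover one quadrant at a crossing. We traverse its boundary counterclockwise.

- A side is *direct* if it follows the orientation of $D$, and *reverse* otherwise.
- A corner is *aligned* if its two sides are of the same kind. A polygon is aligned if all its corners are, and it is then direct or reverse.
- A corner is *positive* if $h$ jumps down there, and *negative* otherwise.
- Positive corners on $D_+$ and negative corners on $D_-$ are *outward*. The others are *inward*.

### Previous results

Sabloff and Traynor [ST] obtained area obstructions for slices of unknotted planar Lagrangians that are flat at infinity; see also [ELST]. For exact cobordisms with Legendrian ends there are obstructions from symplectic field theory [E, EHK, EP]. Possibly non-exact cobordisms are constructed by diagram moves in [Li, D, G]. For general ends, the strongest obstruction I know is the following.

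**Theorem (Datta [D, Theorem 1.4]).** *Put $S=|\int_{K_-}\lambda|$. Suppose that $L$ is connected and relatively exact, meaning that the periods of $\lambda$ on $L$ form $S\mathbb Z$. Let $A$ be an aligned polygon with only outward corners, and suppose $S=0$ or $\operatorname{area}A\le S$.*

*Then there is a disk $B\ne A$, possibly with non-convex corners, with $\operatorname{area}B\le\operatorname{area}A$. Its outward corners are corners of $A$, and it either has an inward corner or shares all corners of $A$. Equality of areas requires equal corners and equal classes.*

### New results

Let $\hat L$ be $L$ together with the vertical chords over the crossings of $D_\pm$. It is homotopy equivalent to Datta's tangle. The boundary of a polygon $P$ lifts to a class $[P]\in H_1(\hat L)$. Each $\gamma\in H_1(\hat L)$ has:

- an area $\int_\gamma\lambda$;
- multiplicities $n_c(\gamma)$ along the chords, directed as an outward corner traverses them;
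- an index $\mu(\gamma)\in\mathbb Z$, defined in §2, which extends the Maslov class.

Call $\gamma$ *admissible* if it has positive area, $\mu(\gamma)=1$, and all $n_c(\gamma)\ge0$.

**Theorem A.** *Let $L$ be any cobordism and $A$ any polygon of $D_\pm$ with only outward corners. At least one of the following holds.*

- **(L)** *There are a polygon $B$ with inward corners $c_1,\dots,c_k$, $k\ge1$, and admissible classes $\gamma_j$ with $n_{c_j}(\gamma_j)\ge1$, such that*
$$[A]=[B]+\gamma_1+\dots+\gamma_k .$$
- **(T)** *There is a polygon $B\ne A$ with only outward corners and $[B]=[A]$.*
- **(S)** *$[A]$ is a sum of two admissible classes.*

*If $A$ is aligned, then (L) or (T) holds with $B$ aligned. If, in addition, $A$ has a corner and $L$ is connected with both ends nonempty, then (L) holds with $B$ aligned.*

In case (L), $\operatorname{area}B<\operatorname{area}A$, and the outward corners of $B$ are among those of $A$, with multiplicity. So Theorem A improves Datta's theorem in three ways.

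1. Its conclusion holds without relative exactness, connectedness or the area bound.
2. The little disk is convex, and each of its inward corners gives a separate inequality. For connected cobordisms with nonempty ends, the equality case disappears whenever $A$ has a corner.
3. Non-aligned polygons are covered. The extra alternative (S) cannot be omitted (§6).

Theorem A follows from an identity, Theorem B in §2. In §6 we deduce necessary and sufficient inequalities for trefoils (Theorem C).

**Borrowed ideas.** Following a polygon count through diagram moves, and cutting a reflex corner in two ways, are Chekanov's ideas [C]. Our potential is related to Ng's Hamiltonian for Legendrian knots [N], and to the potential of Casals and Gao [CG], who study its behaviour under triple-point and bigon moves. Eliminating a quadratic term is the reduction of [DWZ]. Trading a corner weight for a smoothing is a combinatorial analogue of the surgery formula in [PW].

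## 2. The potential

### Turning and index

Let $K_t$ be the slice of $L$ at time $t$, and $D_t$ its projection. Put $z=x+iy$. At a regular point of $t|_L$, take a positive basis $T=(z',h',0)$, $V=(\dot z,\dot h,1)$ of $TL$, and orient $K_t$ by $T$. The Lagrangian condition is
$$h'=-\operatorname{Im}(\overline{z'}\,\dot z).\tag{1}$$
In particular $z'\ne0$. For $\Omega=dz\wedge d(h+it)$, equation (1) gives
$$\operatorname{Im}\big(\Omega(T,V)/z'\big)=1+h'^2/|z'|^2>0 .$$
So the phase $\theta=\arg(-i\Omega|_{TL})$, which is smooth on all of $L$, satisfies $\arg z'=\theta+\kappa$ with $|\kappa|<\pi/2$. Put $\kappa=0$ at critical points. The *turning* of a 1-chain $\gamma$ in $L$ is
$$\tau(\gamma)=\int_\gamma d\theta+\kappa(\partial\gamma).$$
For a path in a regular slice, it is the turning of the projected tangent.

Let $\phi_c\in(0,\pi)$ be the exterior angle of an outward corner at $c$. For a cycle $\gamma$ in $\hat L$ whose part in $L$ is $\gamma_L$, define
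$$\pi\mu(\gamma)=\tau(\gamma_L)+\sum_c n_c(\gamma)\phi_c .$$
Then $\mu$ is integer valued and is even on $H_1(L)$. A polygon has total turning $2\pi$, so a polygon with $k$ inward corners has $\mu=2-k$.

### Inputs and outputs

At a crossing $c$, order the strands so that their tangents form a positive basis, and let $\psi_c\in(0,\pi)$ be the angle between them. A jump from the first strand to the second is *forward*, and the opposite jump is *backward*. A corner of a polygon is aligned exactly when it jumps forward.

Call $c$ *expanding* if the first strand is higher, and *contracting* otherwise. Expanding crossings of $D_+$ and contracting crossings of $D_-$ are *inputs*. The other crossings are *outputs*. Thus aligned corners are outward at inputs and inward at outputs.

### Series

Let $\Gamma=C_1(L)/\partial C_2(L)$, and take commuting variables $X_c$ for the crossings. For $\gamma\in\Gamma$, the monomial $e^\gamma\prod X_c^{i_c}$ has *valuation* $\int_\gamma\lambda$ and *degree*
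$$\Big(\partial\big(\gamma+\textstyle\sum i_c\,\vec c\,\big),\ \tau(\gamma)+\sum i_c\psi_c\Big)\in C_0(L)\times\mathbb R,$$
where $\vec c$ is the forward chord.

A *series* is a formal $\mathbb Q$-linear combination of monomials with finitely many terms below any given valuation. It is *bounded* if all its terms have valuation $\ge0$, and *small* if they all have valuation $>0$. Bounded series may be substituted for variables.

Give each oriented edge $E$ of a diagram a weight $\pm e^E$. Let $w(P)$ be the product of the edge weights along $\partial P$, inverted on reverse sides, and of one factor $X_c$ for each aligned corner. The *potential* is
$$W_D=\sum_{P\text{ aligned}}\epsilon(P)\,w(P),\qquad
\epsilon(P)=\begin{cases}1&P\text{ direct},\\(-1)^{k-1}&P\text{ reverse with }k\text{ corners}.\end{cases}$$
The valuation of $w(P)$ is the area of $P$. Only finitely many polygons have area below a given bound, because they are assembled from boundedly many triangles of a fixed triangulation adapted to $D$. So $W_D$ is a series, homogeneous of degree $(0,2\pi)$.

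**Theorem B.** *For every cobordism, the signs of the edge weights can be chosen so that the following holds. For each output $c$ there is a small series $\Phi_c$ in the input variables, homogeneous of the degree of $X_c$, such that*
$$W_{D_+}=W_{D_-}\quad\text{after substituting }X_c=\Phi_c\text{ for all outputs }c.$$

We call such a substitution a *solution*. We will build solutions with the following lemma.

**Lemma 1.** *All series below may depend on additional variables.*

*(a) Let $f_i$ be bounded and independent of $Z$, and let $g_i(Z)$ be small, both homogeneous of the degree of $Z_i$. Then $Z_i=f_i+g_i(Z)$ has a unique bounded solution, and it is homogeneous.*

*(b) Let $G(s,Z)$ be homogeneous, with $\deg s=0$. Suppose $\partial_sG=\sum g_i\,\partial_{Z_i}G$ with all $g_i$ small. Then $G(1,Z+r(Z))=G(0,Z)$ for some small $r_i$ of the degree of $Z_i$. One variable of degree zero may occur with negative powers, provided its initial value is set to $1$.*

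*Proof.* In (a), each iteration raises the valuation of the error by a fixed positive amount.

In (b), replace $g_i$ by its component of degree $\deg Z_i$. The same iteration solves
$$Z(s)=Z-\int_0^s g(\sigma,Z(\sigma))\,d\sigma ,$$
and $G(s,Z(s))$ has zero derivative in $s$. A variable starting at $1$ stays equal to $1$ plus a small series, so it stays invertible. ∎

## 3. Two lemmas on polygons

An immersed disk has no nontrivial automorphism. Indeed, the fixed set of an automorphism is nonempty by Brouwer's theorem, closed, and open by local injectivity. So no symmetry factors occur in our counts.

A *box* is a closed disk $U$, identified with a rectangle preserving orientation, in which the diagram consists of graphs running from the left side to the right side. A *piece* of a polygon $P$ is a component of $P^{-1}(U)$.

**Lemma 2.** *Each piece maps homeomorphically onto a region $\{x\in I,\ f(x)\le y\le g(x)\}$, where $f$ and $g$ follow the diagram or the horizontal sides of $U$. Here $f<g$, except where the piece ends in a corner pointing left or right.*

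*Proof.* Preimages of vertical segments foliate the piece by compact intervals, each mapped injectively. They shrink to points at corners pointing left or right. Since all corners are convex, leaves neither split nor merge. The leaf space is therefore a connected 1-manifold immersed in an interval, so it is an embedded interval. ∎

We may replace a piece by another such region with the same trace on $\partial U$, even after changing the diagram inside $U$. The result is again a polygon. The *shape* of a polygon is what remains when its pieces are remembered only through their traces. Shapes have no automorphisms either, since filling equal traces in the same way would give a polygon with an automorphism.

Suppose $U$ contains two strands, both oriented to the right, and all edges in $U$ have weight $1$. Number the upper position 1 and the lower position 2. By Lemma 2, a piece of a direct polygon is $U$ or the region above one rightward path. A piece of a reverse polygon is $U$ or the region below one leftward path. At a crossing with variable $X$, the weighted passages from position $i$ to position $j$ are the entries of
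$$N(X)=\begin{pmatrix}X&1\\1&0\end{pmatrix}\ \text{(direct)},\qquad N(X)^{-1}=\begin{pmatrix}0&1\\1&-X\end{pmatrix}\ \text{(reverse)}.$$
Summing over shapes, we find that
$$W_D\text{ depends on the contents of }U\text{ only through }N(X_1)\cdots N(X_m).\tag{2}$$

For the second lemma, fix a crossing $b$. Consider polygons $Q$ with exactly two unaligned corners, labelled first and second, lying at $b$ and at a crossing $c$. Put $\sigma(Q)=1$ if the side leaving the first corner is direct, and $\sigma(Q)=-1$ otherwise. Let $\nu(Q)$ be the number of corners between two reverse sides. Define
$$M_{bc}=\sum_Q\sigma(Q)(-1)^{\nu(Q)}w(Q).$$
Exchanging the labels shows that $M_{bb}=0$.

**Lemma 3.** *For any edge weights for which the sums converge,*
$$\sum_{c\ne b}M_{bc}\,\frac{\partial W_D}{\partial X_c}=0\qquad\text{when }X_b=0 .$$

*Proof.* Include the zero term $c=b$. The summands are then pairs $(Q,P)$, where $P$ is aligned and has a marked corner at $c$, and neither polygon has a forward corner at $b$.

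*Gluing.* The marked corner of $P$ and the second corner of $Q$ occupy adjacent quadrants. Glue them along a short part of their common ray. This gives a disk with a slit, whose only backward corner is the first corner of $Q$.

Zip up the slit until its tip first reaches a corner. The two banks cannot reach corners simultaneously. Those corners would occupy adjacent quadrants, so one would be backward, hence at $b$, and the other would be forward at $b$.

We obtain an immersed disk $R$ with exactly one reflex corner, covering three quadrants. It has exactly one backward corner, which lies at $b$ and may be the reflex one. It has no forward corner at $b$.

*Cutting.* Conversely, take such an $R$ and one of the two interior rays at its reflex corner. Cut along that strand until the tip first meets the boundary of the slit disk. This happens because the preimage of $D$ is a finite graph. The meeting is transverse and at a smooth boundary point, since no strand enters the interior of a convex corner.

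The disk falls into two polygons, with one new forward corner and one new backward corner. A polygon has an even number of unaligned corners, so both backward corners lie on the same polygon. Thus pairs $(Q,P)$ correspond bijectively to pairs ($R$, ray).

*Signs.* The two rays give the same monomial. On the slit disk, the boundary switches between direct and reverse exactly at the backward corner and at the tip. Define $\sigma$ and $\nu$ for the slit disk as for $Q$. By the definition of $\epsilon(P)$, the sign of the summand is $\sigma(-1)^\nu$.

One cut leaves the former reflex corner just before the tip, and the other leaves it just after. If that corner is forward, then $\nu$ changes by one and $\sigma$ is unchanged. If it is backward, then $\sigma$ changes and $\nu$ is unchanged. The two summands cancel. ∎

## 4. Proof of Theorem B

### 4.1 Generic cobordisms

**Lemma 4.** *After a Hamiltonian isotopy supported in $0<t<1$, the function $t|_L$ is Morse, and $D_t$ changes by planar isotopy except at finitely many times. At each of these, one of the following events occurs in a small disk meeting no other strand:*

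- *a Reidemeister II or III move;*
- *the birth or death of a figure-eight, whose crossing is an input;*
- *a saddle, relating one crossing, which is an output, to its oriented smoothing.*

*Here "input" and "output" refer to a short time interval around the event.*

*Proof.* Near a regular point, after rotating the plane, $L$ is given by $y=f_x$, $h=-f_t$ for a function $f(x,t)$. This function can be perturbed freely. Multijet transversality therefore makes the slices a generic family of immersed curves away from critical points. Its only events are Reidemeister II and III moves.

At a critical point, $TL$ contains $\partial_h$. After a translation and a rotation, $L$ is given by $y=F_x$, $t=F_h$, where $F(x,h)$ has zero 2-jet. Generically the critical values are distinct, no other strand passes over the point at that time, and the cubic part of $F$ is
$$ps^3+qx^2s+rx^3,\qquad s=h+kx,\quad pq\ne0 .$$
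Cut off the higher-order terms near the point. This changes $dt$ by $O(\rho^2)$ at distance $\rho$, so it creates no critical points. Then restore genericity outside smaller neighbourhoods. The local model is now
$$t=3ps^2+qx^2,\qquad y-kt-3rx^2=2qxs .$$

Its slices have one crossing when $pt>0$, at $x=0$, $s=\pm s_0$ with $s_0>0$, and none when $pt<0$. Up to a common factor, the tangents at the crossing are $(\pm1,2qs_0)$. So the crossing is expanding exactly when $q>0$, and it is an input exactly when $pq>0$. For $pq>0$ the nonempty slices are figure-eights. For $pq<0$ we get the stated saddle. ∎

The isotopy preserves valuations and degrees of chains with endpoints on $\partial L$, so we may assume that $L$ is as in Lemma 4.

A Reidemeister II move involves one input and one output. Counting critical points therefore recovers the known formula
$$\chi(L)=e(D_+)-e(D_-),\qquad e=\#\text{expanding}-\#\text{contracting}.\tag{3}$$

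Choose a $\{\pm1\}$-local system on the complement of the critical points, with monodromy $-1$ around each. It exists because every component of $L$ has boundary. Trivialize each fibre arbitrarily. Give a path $\gamma$ the weight $\pm e^\gamma$, with sign equal to its holonomy. This fixes the edge weights of all slices.

### 4.2 Reduction to one event

**Solutions compose.** Suppose we have solutions on two adjacent time intervals. Each crossing of the middle slice is an output for one interval and an input for the other. Lemma 1(a) solves the equations $X_c=\Phi_c$ for all the middle variables in terms of the remaining inputs. Substituting gives a solution on the union.

It therefore suffices to treat intervals without events, and short intervals $[t_-,t_+]$ around one event at time $t_0$, in a small disk $U$.

**Normalization.** Subdivide the edges over $\partial U$. Join each vertex of $K_{t_\pm}$ to $K_{t_0}$ by a path in $L$, as follows. An endpoint of a chord follows its crossing until time $t_0$. A vertex over $\partial U$ runs, within its local sheet, to the point over the event. A path ending at a critical point may be given either sign.

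Conjugate all edge weights and variables by the weights of these paths. This does not change the weight of an aligned polygon. Corresponding edges outside $U$ now have equal weights at $t_-$ and $t_+$. In a Reidemeister move, all edges inside $U$ have weight $1$.

The new variables are $Z_c=\pm e^{\gamma_c}X_c$. If $h_1,h_2$ are the heights of the first and second strands at $c$, then
$$\int_{\gamma_c}\lambda=\int_{t_0}^{t_\pm}(h_1-h_2)\,dt .\tag{4}$$
This is **positive for inputs and negative for outputs**. Here we use that $L$ is embedded.

Now regard the $Z_c$ as variables of valuation zero, with their inherited degrees. A polygon then has valuation $\sum_F m_F\operatorname{area}F$. The sum runs over the bounded faces of $D_{t_0}$, and $m_F\ge0$ is the multiplicity of the polygon over the corresponding face outside $U$. So the valuation is positive unless the polygon lies inside $U$.

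A bound on this valuation bounds the multiplicities outside $U$. It therefore bounds the number of pieces and, by Lemma 2, the area. So the normalized sums are still series. The same holds if we put another diagram in the box $U$, with inner edge weights $1$.

By (4), *it suffices to equate the normalized potentials by a bounded homogeneous substitution for the output variables $Z_c$*. Returning to the variables $X_c$ makes such a substitution small.

On an interval without events, normalize at any interior time. The two potentials are then identical, and we are done.

At an event, write $W,W'$ for the two normalized potentials, where $W'$ belongs to the side with the extra crossings, if there are any. Write $Z,Z'$ for the variables of the crossings outside $U$. For each such crossing, exactly one of $Z_c,Z'_c$ is an input. Hence any homogeneous relation
$$Z'=Z+(\text{small series in }Z\text{ and inner inputs})\tag{5}$$
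can be solved for the outputs by Lemma 1(a).

### 4.3 Birth or death

The only polygons of a figure-eight are its two lobes, and both have $\epsilon=1$. Their boundaries differ by a loop around the critical point, which has weight $-1$. So they cancel, and we take $Z'=Z$.

### 4.4 Reidemeister III

Straighten the three strands. By Lemma 2, pieces of direct polygons are intersections of left half-planes, and pieces of reverse polygons are intersections of right half-planes. Let $a,b,c$ be the inner variables.

Suppose the central triangle is aligned. The pieces meeting $\partial U$ then correspond across the move, with equal traces and corners. The triangle changes between direct and reverse, and contributes $+abc$ in both cases. So the potentials agree.

Otherwise, label the strands $0,1,2$ so that the forward jumps are $a:0\to1$, $b:1\to2$ and $c:0\to2$. Only passages from strand 0 to strand 2 change. Their direct and reverse weights are $(c+ab,\,-c)$ on one side of the move and $(c',\,-c'+ab)$ on the other. So the potentials agree under $c'=c+ab$, with all other variables unchanged. This relation can be solved for either $c$ or $c'$.

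### 4.5 Reidemeister II with parallel strands

Let $a$ be the inner input and $b$ the inner output. Since $N(0)^2=I$, (2) gives $W'(0,0,Z)=W(Z)$.

The only polygon inside $U$ is the unaligned bigon. So $M_{ba}$ is $\pm1$ plus a small series, and every other $M_{bc}$ is small. At $b=0$, Lemma 3 therefore expresses $\partial_aW'$ as a combination of the outer derivatives with small coefficients.

Apply Lemma 1(b) to $G(s,Z)=W'(sa,0,Z)$. We get $W'(a,0,Z')=W(Z)$ under a relation (5), as required.

### 4.6 Reidemeister II with antiparallel strands

Again let $a$ be the input and $b$ the output. In the diagram without these crossings, the strip between the two strands is direct or reverse. Put $\sigma=1$ or $-1$ accordingly. The new bigon has the opposite kind, so
$$W'=-\sigma ab+H(a,b,Z),\qquad H\text{ small}.$$

Cut an aligned polygon counted by $W$ across each of its strip pieces. By Lemma 2, this gives a bijection with trees of polygons counted by $H$, in which every $a$-corner is joined to a $b$-corner and conversely.

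The signs agree if each edge of the tree has weight $\sigma$. For direct polygons this is clear. For a reverse polygon with $k$ corners and $m$ strips, the parts have $k+2m$ corners in total, and
$$(-1)^m(-1)^{k+2m-(m+1)}=(-1)^{k-1}.$$

Let $(a_0,b_0)$ solve $a=\sigma\partial_bH$, $b=\sigma\partial_aH$. Iterating these equations shows that $H(a_0,b_0,Z)$ counts trees with a marked vertex, and that $\sigma a_0b_0$ counts trees with a marked edge. A tree has one more vertex than it has edges. Hence
$$W'(a_0,b_0,Z)=W(Z).$$

Since $(a_0,b_0)$ is a critical point, Taylor expansion gives
$$W'(a_0+p,\,b_0+q,\,Z)=W(Z)-\sigma pq+p^2G_0+pq\,G_1+q^2G_2,$$
with $G_i(p,q,Z)$ small and homogeneous. Put $q=pu$, and solve $u=\sigma(G_0+uG_1+u^2G_2)$ by Lemma 1(a). With $p=a-a_0$, the substitution $b=b_0+pu$, $Z'=Z$ equates the potentials.

### 4.7 Saddle

Choose the box so that both strands point to the right. The two arcs of the crossing and the two arcs of the smoothing together encircle the critical point. Their normalized weights are therefore signs with product $-1$. Choose the signs of the normalizing paths so that the lower arc of the smoothing has weight $-1$ and all other inner edges have weight $1$.

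Write $\mathcal W[M]$ for the sum over shapes in (2), with transfer matrix $M$ of determinant $-1$. If $\xi$ is the variable of the inner crossing, then
$$W=\mathcal W[\operatorname{diag}(1,-1)],\qquad W'=\mathcal W[N(\xi)].$$
The turning of a passage through the box, corners included, depends only on its endpoints. It equals the turning of the corresponding one of the four arcs. Thus $\deg\xi=0$, and $\mathcal W[M]$ is homogeneous when the entries of $M$ have degree zero.

Put an auxiliary two-strand braid with five crossings in the box. Its potential is
$$F=\mathcal W[N(x_1)\cdots N(x_5)].$$
By Lemma 2, a polygon with an unaligned corner at crossing 2, 3 or 4 is one of the inner bigons. Apply Lemma 3 at crossings 1 and 5. At $x_1=x_5=0$ it gives
$$\partial_2F=g\,\partial_5F+\sum_c g_c\,\partial_{Z_c}F,\qquad
\partial_4F=g'\,\partial_1F+\sum_c g'_c\,\partial_{Z_c}F,\tag{6}$$
with all coefficients small.

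At $x_1=x_5=0$ the transfer matrix is
$$\begin{pmatrix}x_3&1+x_3x_4\\1+x_2x_3&x_2+x_4+x_2x_3x_4\end{pmatrix}.$$
So $x_2,x_3,x_4$ are coordinates on $\{\det M=-1,\ M_{11}\ne0\}$. By the chain rule, $\partial_1F$ and $\partial_5F$ are combinations of $\partial_2F,\partial_3F,\partial_4F$ with coefficients in $\mathbb Q[x_2,x_3^{\pm1},x_4]$.

Insert these expressions in (6), and invert a $2\times2$ matrix of the form $I+\text{small}$. This expresses $\partial_2F$ and $\partial_4F$ through $\partial_3F$ and the $\partial_{Z_c}F$, with small coefficients.

Now apply Lemma 1(b) to
$$G(s,x_3,Z)=F(0,\,s-1,\,x_3,\,s-1,\,0,\,Z),$$
starting at $x_3=1$. The initial matrix is $\operatorname{diag}(1,-1)$, and at $s=1$ the matrix is $N(x_3)$. We obtain $W'(\xi,Z')=W(Z)$, with $\xi=1+\text{small}$ and a relation (5). Since $\xi$ is an output, this is the required substitution.

This proves Theorem B. ∎

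## 5. Proof of Theorem A

### 5.1 Aligned polygons

Expand the identity of Theorem B. Its monomials are classes in $H_1(\hat L)$. The term of $A$ contains only inputs, so the substitution leaves it unchanged. Some other term must have the same monomial.

That term comes from an aligned polygon $B$ with inward corners $c_1,\dots,c_k$, together with a monomial $m_j$ of each $\Phi_{c_j}$. If $k=0$, we have (T).

Otherwise, let $\gamma_j$ be the chain of $m_j/X_{c_j}$. It is a cycle by homogeneity, and it has positive area because $\Phi_{c_j}$ is small. It crosses $c_j$ once in the outward direction, and its other chords are among the corners of $A$. Homogeneity also gives
$$\pi\mu(\gamma_j)=\psi_{c_j}+(\pi-\psi_{c_j})=\pi .$$
So (L) holds.

Finally, suppose $A$ has a corner and $L$ is connected with both ends nonempty. Say $A$ lies on $D_+$; the other case is the same. Any $B$ as in (T) also lies on $D_+$. Since $H_2(L,K_+)=0$, the first homology of the graph $K_+\cup\text{chords}$ injects into $H_1(\hat L)$. So $A$ and $B$ have the same boundary chain. If $B$ is aligned, they then have the same sign in $W_{D_+}$. Such terms cannot cancel, so a term with $k\ge1$ must occur.

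### 5.2 Arbitrary polygons

We apply §5.1 to two oppositely oriented copies of $L$.

**Doubling.** Truncate $L$ to $L_\delta=L\cap\{\delta\le t\le1-\delta\}$, with $\delta$ so small that the end diagrams change only by isotopy. This preserves polygons, $n_c$ and $\mu$. By (4), there are constants $\eta_c>0$ with
$$\operatorname{area}_{L}\gamma=\operatorname{area}_{L_\delta}\gamma+\sum_c\eta_c\,n_c(\gamma).\tag{7}$$

Every component of $L$ has boundary, so there is a function $f$ on $L$ without critical points. Choose it to be Morse on $\partial L_\delta$, with those critical points away from the chords. Let $L'$ be the image of $L$ under the time-$\varepsilon$ Hamiltonian flow of an extension of $f$, with reversed orientation. For small $\varepsilon$ it is disjoint from $L$. Hence
$$\tilde L=(L\cup L')\cap\{\delta\le t\le1-\delta\}$$
is a cobordism.

Each end diagram of $\tilde L$ consists of the old diagram $D$ and an antiparallel copy. To first order, the copy is displaced normally by $\pm\varepsilon$ times the derivative of $f$ along $D$. So there are four crossings near each old crossing, and one *extra* crossing near each boundary critical point of $f$.

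**Aligned polygons of the double.** At an extra crossing, the aligned quadrants are the two narrow ones. Apply Lemma 2 in boxes along $D$. A piece of an aligned polygon is a whole box, one side of a strand, a quadrant near an old crossing, or a thin region between a strand and its copy. A thin piece continues to thin pieces in the adjacent boxes. There are therefore two kinds of aligned polygons.

- A *thick* polygon has no thin pieces and collapses to a polygon of $D$ with the same corners. Each polygon of $D$ has exactly two such lifts, one direct and one reverse, obtained by choosing the appropriate copy for each side.
- A *thin* polygon is a strip with two ends. An end is either a tip at an extra crossing, or a pair of corners of opposite signs over one old crossing.

**Projection.** Apply §5.1 to the direct lift $\tilde A$ of $A$. We get a polygon $\tilde B$ and, in case (L), classes $\tilde\gamma_j$. Identify the two copies and collapse the extra chords. This projects $\tilde\gamma_j$ to a class $\gamma_j\in H_1(\hat L)$.

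We claim that $\gamma_j$ is admissible when $\varepsilon$ is small enough. By §5.1, $\tilde\gamma_j$ has at most one more chord than $A$ has corners. If it uses an extra chord, the narrow corner there is inward, so the outward exterior angle is $O(\varepsilon)$.

On classes without chords, projection preserves area and index exactly, because the flow is Hamiltonian. So it changes the area and index of $\tilde\gamma_j$ by $O(\varepsilon)$, uniformly in the class. Since indices are integers, $\mu(\gamma_j)=1$. As $\mu$ is even on $H_1(L)$, the class $\gamma_j$ has a chord. Its area is then positive by (7), once $\varepsilon\ll\min\eta_c$. This proves the claim.

There are now three cases.

*$\tilde B$ is thick and has an inward corner.* Projection gives (L).

*$\tilde B$ is thin.* Its outward corners are corners of $\tilde A$, so any tips are inward. Each end therefore has exactly one inward corner, and $k=2$. The class of $\tilde B$ projects to zero, which gives (S).

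*$\tilde B$ is thick and has no inward corner.* Then $[\tilde B]=[\tilde A]$. Projection gives (T), unless $\tilde B$ is the reverse lift of $A$. In that case $[\tilde A]$ is invariant under exchanging the two copies. So the direct and reverse parts of $\partial A$ are equal in $\Gamma$, and every chord multiplicity of $A$ is even. Thus $[A]=2\gamma$. The class $\gamma$ is admissible, and (S) holds. ∎

## 6. Applications and sharpness

**Corollary 5.** *Let $L$ be connected, of any genus, with nonempty ends all of whose crossings are expanding. Let $m(D)$ be the least area of an aligned polygon with at least one corner. If $m(D_+)$ is finite, then $m(D_-)<m(D_+)$.*

*Proof.* Apply the last assertion of Theorem A. An aligned polygon with an inward corner must lie on $D_-$. ∎

For example, the smaller lobe of an expanding figure-eight always grows along a connected cobordism between such diagrams. If the upper lobes have areas $p\le q$, Datta's hypotheses require $p=q$ or $2p\le q$.

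### Torus knots

For odd $n\ge3$, take the standard closed two-braid diagram of the $(2,n)$ torus knot, with all crossings expanding. Its bounded faces are a central face $C$ and petals $P_i$, where $P_i$ joins crossings $i$ and $i+1$.

A polygon cannot cover the unbounded face, and each petal can be glued to a copy of $C$ along only one edge. Two adjacent petals glued to $C$ would create a reflex corner. So the polygons are:

- the petals, which are unaligned and have negative corners;
- the unions of $C$ with pairwise non-adjacent petals, which are aligned and have positive corners.

Let $Y_i$ be the polygon whose only corner is at crossing $i$, and let $\alpha_i$ be its area. With the knot $K$ oriented counterclockwise,
$$[P_i]=[K]-[Y_i]-[Y_{i+1}],\qquad [C]=\sum_i[Y_i]-\tfrac{n-1}{2}[K].$$
So the face areas are determined by $\alpha=(\alpha_i)$ and the total area $S>0$, which is a cobordism invariant. Fix $S$, and write $T_n(\alpha)$ for the diagram, up to orientation-preserving diffeomorphisms of the plane that preserve face areas. Write $\alpha_{(1)}\le\dots\le\alpha_{(n)}$ for the sorted entries.

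**Theorem C.**

1. *If $\alpha_i<\beta_i$ for all $i$, there is a cobordism from $T_n(\alpha)$ to $T_n(\beta)$.*
2. *Suppose there is such a cobordism. Assume either that $n=3$, or that the area of the central face grows by at most the area of the smallest lower petal. Then $\alpha_{(i)}<\beta_{(i)}$ for all $i$.*

*In particular, there is a cobordism from $T_3(\alpha)$ to $T_3(\beta_1,\beta_2,\beta_3)$ or to the turned-over diagram $T_3(\beta_1,\beta_3,\beta_2)$ if and only if $\alpha_{(i)}<\beta_{(i)}$ for $i=1,2,3$.*

*Proof.* (1) We use the standard movie construction [Li, D]. Take a planar isotopy along which the face areas vary linearly. Since $S$ is constant, equation (1) has a periodic solution $h$, and this gives an immersed Lagrangian annulus. By Stokes' theorem, as in (4), the height difference $h_1-h_2$ at crossing $i$ is
$$\tfrac{d}{dt}\operatorname{area}Y_i=\beta_i-\alpha_i>0 .$$
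So the annulus is embedded and its crossings are expanding.

(2) Since $S>0$, the cobordism is connected, and by (3) it is an annulus. A class with nonnegative chord multiplicities has the form
$$\gamma=\sum_{i\in I}[Y_i^+]-\sum_{j\in J}[Y_j^-]+m[K]$$
for multisets $I,J$. Its index is $2|I|-|J|+4m$. So an admissible class satisfies
$$2|I|-|J|\equiv1\pmod4.\tag{8}$$
If $I=\{i\}$ and $J=\{j\}$, then $m=0$, and positivity of area says that $\beta_i>\alpha_j$.

Let $A$ be an aligned upper polygon. Then (L) holds with $B$ an aligned lower polygon. Each $\gamma_j$ has $|J|=1$, so its $|I|$ is odd. These multisets $I$ partition the corners of $A$. Taking for $A$ the smallest $Y_i^+$ forces $k=1$, and gives $\alpha_{(1)}<\beta_{(1)}$.

Under the hypothesis on the central face, take $A=C^+$. The only aligned lower polygon that can have smaller area is $C^-$. So $k=n$ and every $|I|$ equals $1$. We obtain a permutation $\pi$ with $\alpha_j<\beta_{\pi(j)}$ for all $j$, as required.

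Now let $n=3$, with no hypothesis on areas. Take for $A$ the smallest lower petal. Its corners are outward and lie at two crossings with the largest $\alpha_j$. No other polygon has these outward corners, so (T) fails. By (8), an admissible class with $I=\emptyset$ has $|J|\ge3$, so (S) fails. Hence (L) holds.

Suppose $B$ is a lower polygon. The $k$ classes then have $k+2$ lower chords in total, and at least three each. So $k=1$ and $B$ is some $Y_j^-$. But this polygon contains a petal, so it is larger than $A$, a contradiction.

Thus $B$ is an upper petal. By (8), both classes have $|I|=|J|=1$. So two different entries of $\beta$ exceed $\alpha_{(2)}$ and $\alpha_{(3)}$ respectively. This gives the two remaining inequalities.

The final statement follows because every permutation of three crossings is a rotation or a reflection. ∎

For trefoils, Datta's theorem gives only that the central face grows. Take $S=12$, $\alpha=(4,4,5)$ and $\beta=(3.5,5,5)$. The central area grows from $1$ to $1.5$, yet Theorem C rules out a cobordism.

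### Sharpness

*Alternative (S) is needed.* Take $T_3$ with one petal much smaller than the other faces. Smooth its two corners by saddle moves [Li], changing the areas very little. The upper diagram has one crossing, and its only polygon is the inner loop. The lower petal has outward corners and is strictly the smallest polygon at either end. So (L) and (T) both fail.

*Orientability is needed in Corollary 5.* Apply equation (1) to a balanced figure-eight whose lobes first grow, then shrink substantially, then grow slightly. This gives an immersed Lagrangian annulus with two transverse double points, running from a large expanding figure-eight to a small one. Lagrangian surgery [P] makes it embedded. By Corollary 5, the result is non-orientable.
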